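\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\Xh{\widehat{X}}
\def\psih{\widehat{\psi}}
\def\psit{\widetilde{\psi}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}

\title{A forward proof of the unbiased simulation formula for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the estimator of Henry-Labord\`ere, Tan and Touzi, a weighted Euler scheme on a Poisson grid, is unbiased and has finite variance when the diffusion coefficient is constant. The idea is to regard the weighted scheme as a signed measure evolving forward in time. A telescoping sum shows that this measure solves the same Duhamel equation as the law of the diffusion, and a Gronwall argument identifies the two. No regularity theory for the backward PDE is used, and the coefficients are never smoothed. The path-dependent version follows by iteration. The same telescoping sum gives the integrable representation for a general elliptic diffusion coefficient.

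\medskip
\noindent{\bf MSC2020.} Primary 65C05, 60J60; secondary 60H10, 35K10.

\medskip
\noindent{\bf Key words.} Unbiased simulation, Poisson grid, forward Kolmogorov equation.
\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a Brownian motion $W$ in $\R^d$, with filtration $(\Fc_t)$. Given a vector field $\mu$ and a $d\times d$ matrix field $\sigma$ on $[0,T]\times\R^d$, consider the diffusion
\begin{equation}\label{eq:SDE}
X_0=x_0,\qquad dX_t=\mu(t,X_t)\,dt+\sigma(t,X_t)\,dW_t .
\end{equation}
We are concerned with random variables which can be simulated exactly and whose mean is
\[
V_0:=\E[g(X_T)],
\]
or more generally $\E[g(X_{t_1},\dots,X_{t_n})]$.

An Euler scheme on a fixed grid is biased, see Talay and Tubaro \cite{TT}. The bias can be removed by the rejection method of Beskos and Roberts \cite{BR} for certain scalar equations, or by randomizing the level in the multilevel method of Giles \cite{Giles}, as in Rhee and Glynn \cite{RG}. A third way is to run the Euler scheme on a random grid and to correct it by a weight. Bally and Kohatsu-Higa \cite{BKH} derived such a weight from the parametrix expansion, see also Andersson and Kohatsu-Higa \cite{AKH}.

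Henry-Labord\`ere, Tan and Touzi \cite{HTT} built another weight from the integration by parts formulas of Fourni\'e et al.\ \cite{FLLLT}. Their main theorem states that the resulting estimator is unbiased and square integrable when $\sigma$ is constant. The proof starts from a $C^{1,3}_b$ solution $u$ of the backward PDE. It differentiates a Feynman--Kac formula for $u$ under the time integral, and substitutes the result into itself to obtain a sequence of estimators involving the derivatives of $u$. One passage to the limit, by uniform integrability, removes $u$. A second one, after mollification of the data, removes the smoothness assumption. The extensions by Doumbia, Oudjane and Warin \cite{DOW} and by Bouchard and Tan \cite{BT} are proved along the same lines. Related estimators are due to Agarwal and Gobet \cite{AG} and, through a formal operator calculus, to Paulot \cite{Paulot}.

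In this paper we prove the theorem of \cite{HTT} without introducing $u$, so that none of these steps is needed. We let the maturity vary and follow the weighted law of the pair $(x,b)$ formed by the position of the scheme and its current frozen drift. Between two grid points, the drift acts on test functions as $b\cdot D$. The weight attached to a new grid point acts as $(\mu-b)\cdot D$. Since
\[
b\cdot D+(\mu-b)\cdot D=\mu\cdot D,
\]
the weighted law of the position solves the forward equation of $X$, and hence is the law of $X$. The only tools are It\^o's formula for solutions of the heat equation, Gaussian integration by parts and a Gronwall argument.

The estimators, and the cancellation of time steps behind the moment bounds, are those of \cite{HTT}. Our contribution is the telescoping identity \eqref{eq:telescope} and its use to prove unbiasedness. Comparing Duhamel equations in total variation is a classical device, applied to the Euler scheme by Bencheikh and Jourdain \cite{BJ}. The forward operator also underlies the signed weights of the different estimator of Fearnhead et al.\ \cite{FLRS}. For variable $\sigma$, our uniqueness lemma adapts the argument of Bass and Perkins \cite{BP}. No result from these papers is used without proof.

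Section \ref{sec:const} presents the main theorem, \cite[Theorem 2.2]{HTT}, and its path-dependent version, \cite[Theorem 2.5]{HTT}. Section \ref{sec:gen} presents the representation for general $\sigma$, \cite[Theorem 3.3]{HTT}. Integrability is checked after each statement, and the representations are proved in Section \ref{sec:proofs}. The main theorem requires only Sections \ref{sec:markov}, \ref{sec:facts} and \ref{sec:main}. We do not discuss the antithetic estimator of \cite{HTT} for scalar driftless equations, nor the abstract criterion \cite[Theorem 5.7]{HTT}, which our proofs bypass.

Throughout, $|\cdot|_\infty$ is the supremum norm and $A:B:=\mathrm{Tr}(AB^\top)$. The constants $C$ and $K$ may change from line to line, but never depend on the time grid or on its number of points.

\section{Unbiased simulation with a constant diffusion coefficient}\label{sec:const}

\subsection{The Markovian case}\label{sec:markov}

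We first take $\sigma\equiv\sigma_0$ in \eqref{eq:SDE}.

\begin{Assumption}\label{ass:const}
The matrix $\sigma_0$ is invertible, $\mu$ is bounded, and for some $L>0$,
\begin{equation}\label{eq:lip}
|\mu(t,x)-\mu(s,y)|\le L\big(\sqrt{|t-s|}+|x-y|\big)\quad\text{for all }(t,x),\ (s,y).
\end{equation}
\end{Assumption}

Let $T_1<\dots<T_N$ be the points in $(0,T)$ of a Poisson process of intensity $\beta>0$, independent of $W$. Put $T_0:=0$, $T_{N+1}:=T$, $\Delta T_k:=T_k-T_{k-1}$ and $\Delta W_k:=W_{T_k}-W_{T_{k-1}}$. The Euler scheme on this grid is given by $\Xh_0:=x_0$ and
\[
\Xh_{T_{k+1}}:=\Xh_{T_k}+\mu(T_k,\Xh_{T_k})\Delta T_{k+1}+\sigma_0\Delta W_{k+1},\qquad 0\le k\le N .
\]
With the weights
\[
w_k:=\big(\mu(T_k,\Xh_{T_k})-\mu(T_{k-1},\Xh_{T_{k-1}})\big)\cdot H_{T_k,T_{k+1}},
\qquad
H_{s,t}:=(\sigma_0^\top)^{-1}\frac{W_t-W_s}{t-s},
\]
the estimator of \cite{HTT} reads
\begin{equation}\label{eq:psi}
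\psih:=e^{\beta T}\beta^{-N}\Big[g(\Xh_T)-g(\Xh_{T_N})\1_{\{N>0\}}\Big]\prod_{k=1}^N w_k .
\end{equation}

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass:const} hold and let $g$ be Lipschitz. Then
\[
\E\big[|\psih|^p\big]<\infty\ \text{ for all }p\ge1,\qquad\text{and}\qquad V_0=\E[\psih].
\]
\end{Theorem}

\begin{proof}
(i) Given the grid, the vectors $Z_k:=\Delta W_k/\sqrt{\Delta T_k}$, $1\le k\le N+1$, are independent and standard Gaussian. Set $\eta_k:=\sqrt{\Delta T_k}\,(1+|Z_k|)$. The $k$-th increment of $\Xh$ is bounded by $C\eta_k$. Hence $|w_k|\le C\eta_k|Z_{k+1}|/\sqrt{\Delta T_{k+1}}$, and the bracket in \eqref{eq:psi} is bounded by $C\eta_{N+1}$ when $N>0$. In the product, all the time steps cancel except $\sqrt{\Delta T_1}\le\sqrt T$, so that
\begin{equation}\label{eq:xi}
|\psih|\le\xi:=C^{N+1}\prod_{k=1}^{N+1}(1+|Z_k|)^2 .
\end{equation}
This also holds when $N=0$, since $g$ has linear growth. With $K:=C^p\,\E[(1+|Z_1|)^{2p}]$, we get $\E[\xi^p]=\E[K^{N+1}]<\infty$.

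(ii) The identity $V_0=\E[\psih]$ is proved in Section \ref{sec:main}.
\end{proof}

\subsection{The path-dependent case}

Given dates $0=t_0<t_1<\dots<t_n=T$, we now consider
\[
X_0=x_0,\qquad dX_t=\mu(t,X_{t_1\wedge t},\dots,X_{t_n\wedge t})\,dt+\sigma_0\,dW_t,
\]
and $\widetilde V_0:=\E[g(X_{t_1},\dots,X_{t_n})]$. Conditionally on $(X_{t_1},\dots,X_{t_{k-1}})=x=(x_1,\dots,x_{k-1})$, the process $X$ solves on $[t_{k-1},t_k]$ a Markovian equation started at $x_{k-1}$, with drift $\mu_k(t,x,y):=\mu(t,x,y,\dots,y)$. For $k=1$ the vector $x$ is empty.

For a function $F$ on $\R^{d\times k}$, let $S_kF(x)$ be the estimator \eqref{eq:psi} for this equation and the payoff $y\mapsto F(x,y)$. It is built from the Poisson points and Brownian increments in $[t_{k-1},t_k]$, which are the same for all $x$ and $F$. Thus $S_1,\dots,S_n$ are independent random linear operators, and the recursive estimator of \cite[Section 2.2]{HTT} is
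\[
\psit:=S_1S_2\cdots S_n\,g .
\]
We keep the drift bounded, as in the Markovian theorem to which \cite{HTT} reduces this case.

\begin{Theorem}\label{thm:path}
Let $\sigma_0$ be invertible and $\mu$ bounded. Assume that $\mu$ and $g$ are $n$ times differentiable with bounded derivatives. Then
\[
\E\big[|\psit|^p\big]<\infty\ \text{ for all }p\ge1,\qquad\text{and}\qquad \widetilde V_0=\E[\psit].
\]
\end{Theorem}

\begin{proof}
(i) Put $\|F\|_k:=|F(0)|+\sum_{\ell=1}^k|D^\ell F|_\infty$. For $k=0$ this is the absolute value of a number. Let $\xi_k$ be the variable $\xi$ of \eqref{eq:xi} for the $k$-th interval, with a larger constant $C$ independent of $F$. We claim that
\begin{equation}\label{eq:Sk}
\|S_kF\|_{k-1}\le\xi_k\|F\|_k .
\end{equation}
This gives $|\psit|\le\xi_1\cdots\xi_n\|g\|_n$, and the $\xi_k$ are independent with moments of all orders.

To prove \eqref{eq:Sk}, let $N,T_j,\eta_j$ refer to the $k$-th interval, and let $Y_j(x)$ be the scheme at time $T_j$. Differentiate the Euler recursion $\ell$ times in $x$, with $1\le\ell\le k$. If the derivatives of orders $1,\dots,\ell-1$ are bounded, we obtain
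\[
|D^\ell Y_j|\le(1+C\Delta T_j)|D^\ell Y_{j-1}|+C\Delta T_j .
\]
By induction on $\ell$, the derivatives of $Y_j$ of orders $1,\dots,k$ are therefore bounded independently of the grid. Going back to the recursion, $Y_j-Y_{j-1}$ and its derivatives up to order $k$ are bounded by $C\eta_j$.

The functions $\mu_k$ and $F$ are Lipschitz, and their derivatives of orders $1,\dots,k-1$ are bounded and Lipschitz. By the chain rule, the increments
\[
\mu_k(T_j,x,Y_j)-\mu_k(T_{j-1},x,Y_{j-1})\qquad\text{and}\qquad F(x,Y_j)-F(x,Y_{j-1}),
\]
and their $x$-derivatives up to order $k-1$, are bounded by $C\eta_j$ and $C\eta_j\|F\|_k$ respectively.

If $N>0$, then $S_kF$ is a product of $N+1$ such increments and of factors which do not depend on $x$. By Leibniz's rule, each partial derivative of order at most $k-1$ is a sum of at most $(N+1)^{k-1}\le2^{nN}$ terms, and each term is bounded as in \eqref{eq:xi}. If $N=0$, then $S_kF(x)=e^{\beta(t_k-t_{k-1})}F(x,Y_1(x))$, and \eqref{eq:Sk} follows directly from the chain rule.

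(ii) The identity $\widetilde V_0=\E[\psit]$ is proved in Section \ref{sec:pathproof}.
\end{proof}

\section{Unbiased simulation with a general diffusion coefficient}\label{sec:gen}

We return to \eqref{eq:SDE}, and set $a:=\frac12\sigma\sigma^\top$.

\begin{Assumption}\label{ass:gen}
Both $\mu$ and $\sigma$ are bounded and satisfy \eqref{eq:lip}, and $a\ge\eps_0I_d$ for some $\eps_0>0$.
\end{Assumption}

Write $c:=(\mu,a)$, $\Dc:=(D,D^2)$ and $(p,P)\bullet(q,Q):=p\cdot q+P:Q$. The generator of $X$ is then $\Lc:=c\bullet\Dc$. For an invertible matrix $\varsigma$ and $s<t$, put $B:=W_t-W_s$ and
\[
H^\varsigma_{s,t}:=\Big((\varsigma^\top)^{-1}\frac{B}{t-s},\ \ (\varsigma^\top)^{-1}\frac{BB^\top-(t-s)I_d}{(t-s)^2}\,\varsigma^{-1}\Big).
\]
Let $\Xh$ be the Euler scheme of \eqref{eq:SDE} on the Poisson grid, and define $\psih$ by \eqref{eq:psi} with
\[
w_k:=\big(c(T_k,\Xh_{T_k})-c(T_{k-1},\Xh_{T_{k-1}})\big)\bullet H^{\sigma(T_k,\Xh_{T_k})}_{T_k,T_{k+1}} .
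\]

\begin{Theorem}\label{thm:gen}
Let Assumption \ref{ass:gen} hold and let $g$ be Lipschitz. Then
\[
\E\big[|\psih|\big]<\infty\qquad\text{and}\qquad V_0=\E[\psih].
\]
\end{Theorem}

\begin{proof}
(i) We now have $|w_k|\le C\eta_k(1+|Z_{k+1}|)^2/\Delta T_{k+1}$. On every grid with $N>0$, this gives
\begin{equation}\label{eq:wgen}
\prod_{k=1}^N|w_k|\le\frac{C^N}{\sqrt{\Delta T_{N+1}}}\ \prod_{k=1}^N\frac1{\sqrt{\Delta T_{k+1}}}\ \prod_{k=1}^{N+1}(1+|Z_k|)^3 .
\end{equation}
The bracket in \eqref{eq:psi} is at most $C\eta_{N+1}$, which cancels the first denominator. Hence $\E[|\psih|]\le\E\big[K^{N+1}\prod_{k=1}^N\Delta T_{k+1}^{-1/2}\big]$. This is finite by \eqref{eq:poisson} and \eqref{eq:simplex} below.

(ii) The identity $V_0=\E[\psih]$ is proved in Section \ref{sec:genproof}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Three elementary facts}\label{sec:facts}

Let $\Sc_m(t):=\{\mathbf s:0<s_1<\dots<s_m<t\}$, with $s_0:=0$ and $s_{m+1}:=t$. The set $\Sc_0(t)$ is a single point of mass one. First, the law of the Poisson grid is
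\begin{equation}\label{eq:poisson}
\P\big[N=m,\ (T_1,\dots,T_m)\in d\mathbf s\big]=e^{-\beta T}\beta^m\,d\mathbf s\quad\text{on }\Sc_m(T).
\end{equation}
Second, for all $K>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:simplex}
\sup_{t\le T}\ \sum_{m\ge0}K^m\int_{\Sc_m(t)}\prod_{k=1}^m(s_{k+1}-s_k)^{\alpha-1}\,d\mathbf s<\infty .
\end{equation}
Indeed, take as variables the $m$ gaps $s_{k+1}-s_k$, whose sum is at most $T$. The integral is then at most $e^{\lambda T}\big(\int_0^\infty e^{-\lambda r}r^{\alpha-1}dr\big)^m=e^{\lambda T}(\Gamma(\alpha)\lambda^{-\alpha})^m$, and we may take $\lambda$ as large as we wish.

Third, for $h\in C_b^1(\R^d)$ and $z\in\R^d$, integration by parts against the Gaussian density gives
\begin{equation}\label{eq:ibp}
\E\big[Dh\big(z+\sigma_0(W_t-W_s)\big)\big]=\E\big[h\big(z+\sigma_0(W_t-W_s)\big)H_{s,t}\big].
\end{equation}

\subsection{Proof of the representation in Theorem \ref{thm:main}}\label{sec:main}

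\noindent(i) \emph{The weighted law.} For $t\in(0,T]$ and $\mathbf s\in\Sc_m(t)$, let $Y$ be the Euler scheme with these deterministic nodes. That is, $Y_0:=x_0$ and
\[
Y_r:=Y_{s_k}+b_k(r-s_k)+\sigma_0(W_r-W_{s_k})\ \text{ on }[s_k,s_{k+1}],\qquad b_k:=\mu(s_k,Y_{s_k}).
\]
Let $\Lambda^m_t:=\prod_{k=1}^m(b_k-b_{k-1})\cdot H_{s_k,s_{k+1}}$ be its weight. For $m\ge1$ and every maturity $r>s_m$,
\begin{equation}\label{eq:last}
\Lambda^m_r=\Lambda^{m-1}_{s_m}\,(b_m-b_{m-1})\cdot H_{s_m,r},
\end{equation}
where $H_{s_m,r}$ is centred and independent of $\Fc_{s_m}$, and the other factors are $\Fc_{s_m}$-measurable.

As $\mu$ is bounded, $\|\Lambda^m_t\|_{L^2}\le K^m\prod_{k=1}^m(s_{k+1}-s_k)^{-1/2}$. By \eqref{eq:simplex}, the formulas
\[
\nu^m_t[F(x,b)]:=\int_{\Sc_m(t)}\E\big[F(Y_t,b_m)\Lambda^m_t\big]\,d\mathbf s,\qquad \nu_t:=\sum_{m\ge0}\nu^m_t
\]
therefore define signed measures in the variables $(x,b)$. The same bound shows that the total variation of $\nu_t$ is bounded in $t$, and justifies all exchanges of sums and integrals below.

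Since $|Y_T|\le|x_0|+T|\mu|_\infty+|\sigma_0W_T|$, the Cauchy--Schwarz inequality shows that $g$ is integrable for $|\nu_T|$. For $m\ge1$ we have $\E[g(Y_{s_m})\Lambda^m_T]=0$ by \eqref{eq:last}. Hence \eqref{eq:poisson} gives $\E[\psih]=\nu_T[g(x)]$. It remains to show that the $x$-marginal of $\nu_t$ is the law of $X_t$.

\medskip
\noindent(ii) \emph{The Duhamel equation.} Fix $t\in(0,T]$ and $f\in C_c^\infty(\R^d)$, and set
\[
\varphi_r(x):=\E\big[f\big(x+\sigma_0(W_t-W_r)\big)\big],\qquad r\in[0,t].
\]
This function has bounded derivatives of all orders and solves $\partial_r\varphi+\frac12\sigma_0\sigma_0^\top:D^2\varphi=0$. If $U_s=y$ and $dU_r=\theta_r\,dr+\sigma_0\,dW_r$ with $\theta$ bounded and adapted, It\^o's formula yields
\begin{equation}\label{eq:ito}
\E[f(U_t)]=\varphi_s(y)+\int_s^t\E[\theta_r\cdot D\varphi_r(U_r)]\,dr .
\end{equation}
Take $\theta$ equal to a constant $b$, and apply \eqref{eq:ito} to each partial derivative of $f$. Using \eqref{eq:ibp} on both sides, we get
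\begin{equation}\label{eq:onestep}
\E[f(U_t)H_{s,t}]=D\varphi_s(y)+\int_s^t\E\big[\big(b\cdot D\varphi_r(U_r)\big)H_{s,r}\big]\,dr .
\end{equation}
For $m\ge1$, we apply this conditionally on $\Fc_{s_m}$, with $(s,y,b)=(s_m,Y_{s_m},b_m)$. By \eqref{eq:last},
\begin{align*}
\E[f(Y_t)\Lambda^m_t]
={}&\E\Big[\big(\mu(s_m,Y_{s_m})-b_{m-1}\big)\cdot D\varphi_{s_m}(Y_{s_m})\,\Lambda^{m-1}_{s_m}\Big]\\
&+\int_{s_m}^t\E\big[b_m\cdot D\varphi_r(Y_r)\,\Lambda^m_r\big]\,dr .
\end{align*}
Integrate over $\Sc_m(t)$, renaming $s_m$ as $r$ in the first term. With $\mu_r:=\mu(r,\cdot)$, the result is
\begin{equation}\label{eq:telescope}
\nu^m_t[f]=\int_0^t\nu^{m-1}_r\big[(\mu_r-b)\cdot D\varphi_r\big]\,dr+\int_0^t\nu^m_r\big[b\cdot D\varphi_r\big]\,dr .
\end{equation}
For $m=0$, \eqref{eq:ito} gives the same identity with $\varphi_0(x_0)$ in place of the first integral. When we sum over $m$, the terms containing $b$ cancel, and
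\begin{equation}\label{eq:duhamel}
\nu_t[f]=\varphi_0(x_0)+\int_0^t\nu_r[\mu_r\cdot D\varphi_r]\,dr .
\end{equation}

\medskip
\noindent(iii) \emph{Uniqueness.} By \eqref{eq:ito} with $U=X$, the laws of $X$ also satisfy \eqref{eq:duhamel}. Let $\delta_t$ be the $x$-marginal of $\nu_t$ minus the law of $X_t$. For $\lambda>0$, the quantity $M:=\sup_{0<t\le T}e^{-\lambda t}\|\delta_t\|_{TV}$ is finite. By \eqref{eq:ibp}, $|D\varphi_r|_\infty\le C|f|_\infty/\sqrt{t-r}$. So if $|f|_\infty\le1$,
\[
e^{-\lambda t}|\delta_t[f]|
=e^{-\lambda t}\Big|\int_0^t\delta_r[\mu_r\cdot D\varphi_r]\,dr\Big|
\le CM\int_0^t\frac{e^{-\lambda(t-r)}}{\sqrt{t-r}}\,dr
\le CM\sqrt{\pi/\lambda},
\]
where $C$ does not depend on $\lambda$. Taking the supremum over $f$ and $t$ gives $M\le CM\sqrt{\pi/\lambda}$. For large $\lambda$ this forces $M=0$, and so $\E[\psih]=\nu_T[g]=V_0$. \qed

\begin{Remark}
Condition \eqref{eq:lip} played no role in this section. The same argument shows that $\psih$ is integrable and unbiased whenever $\mu$ is bounded and Borel, $g$ is Borel with polynomial growth, and $X$ is any weak solution. The Lipschitz conditions serve only to control the higher moments.
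\end{Remark}

\subsection{Proof of the representation in Theorem \ref{thm:path}}\label{sec:pathproof}

Let $G_n:=g$, $G_{k-1}:=S_kG_k$ and $v_k(x):=\E[G_k(x)]$. By \eqref{eq:Sk} we have $\E[\|G_k\|_k]<\infty$, so $v_k$ is well defined and Lipschitz. The variable $S_kG_k(x)$ is a linear combination of at most two values of $G_k$, and $S_k$ is independent of $G_k$. Conditioning on $S_k$ gives $v_{k-1}(x)=\E[S_kv_k(x)]$. Theorem \ref{thm:main}, applied on $[t_{k-1},t_k]$, then shows that
\[
v_{k-1}(X_{t_1},\dots,X_{t_{k-1}})=\E\big[v_k(X_{t_1},\dots,X_{t_k})\,\big|\,\Fc_{t_{k-1}}\big].
\]
Since $v_0=\E[\psit]$ and $v_n=g$, the result follows. \qed

\subsection{Proof of the representation in Theorem \ref{thm:gen}}\label{sec:genproof}

We follow the three steps of Section \ref{sec:main}, with the supremum norm replaced by
\[
\|f\|:=|f|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/2}} .
\]
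We may assume that $g$ is bounded. Indeed, replacing $g$ by $(-j)\vee g\wedge j$ does not increase $|\psih|$, so dominated convergence applies as $j\to\infty$.

\medskip
\noindent(i) For $\mathbf s\in\Sc_m(t)$, let $Y$ be the Euler scheme of \eqref{eq:SDE} with these nodes. Put $c_k:=c(s_k,Y_{s_k})$, and let $\Lambda^m_t$ be the product of the weights of Section \ref{sec:gen} on this grid. Consider Borel functions $F(x,\gamma)$, where $\gamma$ lies in the range of $c$, such that $\|F\|:=\sup_\gamma\|F(\cdot,\gamma)\|$ is finite.

For $m\ge1$ the last weight is conditionally centred, so we may subtract $F(Y_{s_m},c_m)$ from $F(Y_t,c_m)$ in the expectation below. The difference is at most $C\|F\|(t-s_m)^{1/4}(1+|Z_{m+1}|)$. By \eqref{eq:wgen},
\begin{equation}\label{eq:holder}
\big|\E[F(Y_t,c_m)\Lambda^m_t]\big|\le K^m\|F\|\prod_{k=1}^m(s_{k+1}-s_k)^{-3/4},
\end{equation}
which also holds for $m=0$. Define
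\[
\nu^m_t[F(x,\gamma)]:=\int_{\Sc_m(t)}\E[F(Y_t,c_m)\Lambda^m_t]\,d\mathbf s,\qquad\nu_t:=\sum_{m\ge0}\nu^m_t .
\]
Then $\sum_m|\nu^m_t[F]|\le C\|F\|$ by \eqref{eq:simplex}, and $\E[\psih]=\nu_T[g]$ by \eqref{eq:poisson}.

\medskip
\noindent(ii) Let $\varphi\in C_b^\infty([0,t]\times\R^d)$. Let $U_r:=y+b(r-s)+\varsigma(W_r-W_s)$ with $\varsigma$ invertible, and put $\gamma:=(b,\frac12\varsigma\varsigma^\top)$. Two integrations by parts give $\E[\Dc h(U_r)]=\E[h(U_r)H^\varsigma_{s,r}]$ for $h\in C_b^2$. Moreover, $\Dc$ commutes with $\partial_r+\gamma\bullet\Dc$. It\^o's formula for $\Dc\varphi_r(U_r)$ thus yields
\[
\E[\varphi_t(U_t)H^\varsigma_{s,t}]=\Dc\varphi_s(y)+\int_s^t\E\big[(\partial_r+\gamma\bullet\Dc)\varphi_r(U_r)\,H^\varsigma_{s,r}\big]\,dr .
\]
The integrand equals $\E[\Dc(\partial_r+\gamma\bullet\Dc)\varphi_r(U_r)]$, so it is bounded.

As before, apply this identity conditionally on $\Fc_{s_m}$, take its product with $\Lambda^{m-1}_{s_m}(c_m-c_{m-1})$, take expectations, and then integrate over $\Sc_m(t)$. For $m\ge1$ we find
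\[
\nu^m_t[\varphi_t]=\int_0^t\nu^{m-1}_r\big[(c(r,\cdot)-\gamma)\bullet\Dc\varphi_r\big]\,dr+\int_0^t\nu^m_r\big[(\partial_r+\gamma\bullet\Dc)\varphi_r\big]\,dr .
\]
For $m=0$, the first integral is replaced by $\varphi_0(x_0)$. All these test functions are uniformly bounded and Lipschitz in $x$, so \eqref{eq:holder} justifies exchanging the time integrals and summing over $m$. The terms containing $\gamma$ cancel, and
\[
\nu_t[\varphi_t]=\varphi_0(x_0)+\int_0^t\nu_r\big[(\partial_r+\Lc)\varphi_r\big]\,dr .
\]

\medskip
\noindent(iii) By It\^o's formula, the laws of $X$ satisfy the same equation. Lemma \ref{lem:unique}, applied to $\delta_t[f]:=\nu_t[f]-\E[f(X_t)]$, gives $\nu_T[g]=V_0$. \qed

\appendix
\section{Appendix}

The following lemma is needed only for Theorem \ref{thm:gen}. As in \cite{BP}, the test functions are Gaussian kernels whose covariance is frozen at the terminal point.

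\begin{Lemma}\label{lem:unique}
Let Assumption \ref{ass:gen} hold. Let $(\delta_t)_{0<t\le T}$ be linear functionals on the bounded Lipschitz functions, with $|\delta_t[f]|\le C\|f\|$. Suppose that, for all $t\in(0,T]$ and $\varphi\in C_b^\infty([0,t]\times\R^d)$,
\[
\delta_t[\varphi_t]=\int_0^t\delta_r\big[(\partial_r+\Lc)\varphi_r\big]\,dr .
\]
Then $\delta_t=0$ for all $t$.
\end{Lemma}

\begin{proof}
(i) Fix $t$ and a bounded Lipschitz function $f$ with $\|f\|\le1$. Let $q_y(\rho,\cdot)$ be the centred Gaussian density with covariance $2\rho\,a(t,y)$, so that $\partial_\rho q_y=a(t,y):D^2q_y$. Since $a$ is bounded, elliptic and Lipschitz, the explicit form of $q_y$ gives, for some $\kappa>0$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
|D^jq_y(\rho,z)|&\le C_j\,\rho^{-(d+j)/2}e^{-\kappa|z|^2/\rho},\qquad j\ge0,\\
|q_y(1,z)-q_{y'}(1,z)|&\le C|y-y'|\,e^{-\kappa|z|^2}.
\end{aligned}
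\end{equation}
Define
\[
P_\rho f(x):=\int q_y(\rho,x-y)f(y)\,dy=\int q_{x+\sqrt\rho z}(1,z)\,f(x+\sqrt\rho z)\,dz .
\]
By the second expression and \eqref{eq:gauss}, the functions $P_\eps f$ are Lipschitz uniformly in $\eps$, and converge uniformly to $f$ as $\eps\to0$. Hence $\|P_\eps f-f\|\to0$.

\medskip
\noindent(ii) For $\eps\in(0,1]$, take $\varphi_r:=P_\rho f$ with $\rho:=t-r+\eps$. Then $\varphi\in C_b^\infty([0,t]\times\R^d)$, and $(\partial_r+\Lc)\varphi_r(x)=R(x,x)$, where
\begin{align*}
R(x,z)&:=\partial_r\varphi_r(z)+c(r,x)\bullet\Dc\varphi_r(z)\\
&\phantom{:}=\int\Big[\big(a(r,x)-a(t,y)\big):D^2q_y+\mu(r,x)\cdot Dq_y\Big](\rho,z-y)\,f(y)\,dy .
\end{align*}
If $|z-x|\le\sqrt\rho$, then $|a(r,x)-a(t,y)|\le C(\sqrt\rho+|z-y|)$, and \eqref{eq:gauss} gives
\[
|R(x,z)|\le C\rho^{-1/2},\qquad|D_zR(x,z)|\le C\rho^{-1},\qquad|R(z,z)-R(x,z)|\le C|z-x|\rho^{-1}.
\]
The last bound uses $|\Dc\varphi_r|\le C\rho^{-1}$. Thus, for $|z-x|\le\sqrt\rho$,
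\[
|R(z,z)-R(x,x)|\le C|z-x|\rho^{-1}\le C|z-x|^{1/2}\rho^{-3/4}.
\]
For $|z-x|>\sqrt\rho$, the final estimate follows from $|R(x,x)|\le C\rho^{-1/2}$. We conclude that
\[
\|(\partial_r+\Lc)\varphi_r\|\le C(t-r)^{-3/4},
\]
with $C$ independent of $t$, $r$, $\eps$ and $f$.

\medskip
\noindent(iii) For $\lambda>0$, let $M:=\sup\{e^{-\lambda t}|\delta_t[f]|:0<t\le T,\ \|f\|\le1\}$, which is finite. By (ii),
\[
e^{-\lambda t}|\delta_t[P_\eps f]|\le CM\int_0^te^{-\lambda(t-r)}(t-r)^{-3/4}\,dr\le CM\lambda^{-1/4}.
\]
Let $\eps\to0$ using (i), and take the supremum over $f$ and $t$. This gives $M\le CM\lambda^{-1/4}$, and so $M=0$ for large $\lambda$.
\end{proof}

\end{document}
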